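\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dp}{\mathcal{D}^{1,p}(\mathbb{R}^n)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{A short proof that Morrey extremals are asymptotically flat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Seuffert found the limit at infinity of an extremal $u$ for Morrey's
inequality, showed that $|x||Du(x)|\to0$, and deduced a monotonicity identity
for the energy of $u$ outside large balls. We prove their theorem by taking
these steps in a different order. One domain variation gives the monotonicity,
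one test function turns it into geometric decay of the scaled energy, and the
pointwise limits follow. No compactness argument, Harnack inequality or
analysis of isolated singularities is needed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Let $p>n$, and write $\Dp$ for the space of continuous functions on $\R^n$
whose weak gradients lie in $L^p$. By Morrey's inequality, every $u$ in this
space obeys
\begin{equation}\label{Morrey}
\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|^{1-n/p}}\le C_*\|Du\|_{L^p(\R^n)},
\end{equation}
where $C_*$ denotes the best constant. An {\it extremal} is a nonconstant $u$
that makes \eqref{Morrey} an equality.

Hynd and Seuffert \cite{HS21} proved that extremals exist and that the
supremum in \eqref{Morrey} is attained. So an extremal $u$ comes with two
distinct points $x_0,y_0$, which we call its {\it poles}, such that
\begin{equation}\label{Poles}
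\frac{|u(x_0)-u(y_0)|}{|x_0-y_0|^{1-n/p}}=C_*\|Du\|_{L^p(\R^n)}.
\end{equation}
Away from the poles $u$ is {\it $p$-harmonic}, that is, a weak solution of
$\dv(|Du|^{p-2}Du)=0$. The purpose of this note is to give a short proof of
the following result, which is Theorem~1.1 of \cite{HS20}.

\begin{thm}[Hynd and Seuffert]\label{MainThm}
Let $p>n\ge2$, let $u$ be an extremal with poles $x_0,y_0$, and put
$s=\max\{|x_0|,|y_0|\}$. As $|x|\to\infty$,
\begin{equation}\label{Flat}
u(x)\to\tfrac12\big(u(x_0)+u(y_0)\big)
\end{equation}
and
\begin{equation}\label{GradLimit}
|x||Du(x)|\to0.
\end{equation}
The scaled energy
$$
F(r):=r^{p-n}\int_{|x|>r}|Du|^pdx
$$
is nonincreasing on $[s,\infty)$, has limit $0$ at infinity, and is given by
\begin{equation}\label{Identity}
F(r)=p\int_{|x|>r}|x|^{p-n}|Du|^{p-2}\Big(Du\cdot\frac{x}{|x|}\Big)^2dx,
\qquad r\ge s.
\end{equation}
\end{thm}

The proof in \cite{HS20} begins with the pointwise limits. It extracts a limit
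of the rescalings $u(tx)$ by $C^{1,\gamma}$ estimates, and identifies it using
the work of Kichenassamy and V\'eron on isolated singularities \cite{KV}, a
Liouville theorem and the comparison principle. Formula \eqref{Identity} comes
last, from a Pohozaev identity and the smoothness of $u$ proved in
\cite{HS21}.

The existence of a limit at infinity goes back to Serrin \cite{Serrin}, and it
can be reached more quickly by combining Harnack's inequality with comparison;
see \cite{FP} and Section~4 of \cite{HS20}. Hynd, Larson and Lindgren
\cite{HLL} later obtained explicit decay exponents, passing from $u$ to $Du$
by the interior gradient estimate, and Tavakoli \cite{Tav} treated a
fractional analogue of \eqref{Flat}. The shortest proof of
Theorem~\ref{MainThm} that we can assemble from this literature has five
ingredients: the boundedness of $u$, Harnack's inequality, the comparison
principle, the gradient estimate and the Pohozaev identity.

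Our observation is that the last ingredient, which is needed in any case,
makes the first three unnecessary. On an annulus, the identity follows directly
from \eqref{Poles} by a change of variables. It shows that $F(r)-F(2r)$
controls the radial derivative of $u$. This is the derivative that appears
when the equation is tested with a radial cutoff, and H\"older's inequality
then gives
\begin{equation}\label{Key}
F(2r)^2\le C\,F(r)\big(F(r)-F(2r)\big).
\end{equation}
Hence $F(r)\to0$, and the theorem follows. The tools are classical, and we
credit them where they appear, but we have not seen them combined in this way.
The same inequality also yields Theorem~1.2 of \cite{HS20}, which was proved
there with Harnack's inequality.

\begin{thm}[Hynd and Seuffert]\label{RateThm}
Let $p>n\ge2$. Every bounded $p$-harmonic function $u$ on $\{|x|>1\}$ satisfies
$$
|u(x)-u(y)|\le C\|u\|_\infty\, r^{-\alpha}
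\qquad\text{whenever } |x|,|y|>r\ge1,
$$
where $C$ and $\alpha>0$ depend only on $n$ and $p$.
\end{thm}

We derive \eqref{Key} in Section~2, and prove Theorems \ref{MainThm} and
\ref{RateThm} in Sections 3 and 4. The only result about $p$-harmonic
functions that we quote is the interior gradient estimate, and it is used only
for \eqref{GradLimit}. The appendix, which is not needed for the proof, shows
how an elementary argument can replace this estimate as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy of extremals on exterior domains}
From now on $p>n\ge2$; in particular, $p>2$. The letter $C$ stands for
positive constants depending only on $n$ and $p$. We write
$$
A_r=\{r\le|x|\le2r\}\qquad\text{and}\qquad
\partial_ru=Du\cdot\frac{x}{|x|}.
$$
Since $n\ge2$, the annulus $A_1$ is connected. The embedding of $W^{1,p}$ into
the continuous functions and Poincar\'e's inequality on this annulus
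(Sections 5.6.2 and 5.8.1 of \cite{EvansBook}) give, after scaling,
\begin{equation}\label{Osc}
\osc_{A_r}v\le Cr^{1-n/p}\|Dv\|_{L^p(A_r)}
\end{equation}
for every $v$ of class $W^{1,p}$ on $A_r$. In this section and the next, $u$,
$x_0$, $y_0$, $s$ and $F$ are as in Theorem~\ref{MainThm}.

\subsection{First variations}
We begin with three consequences of \eqref{Poles}. The first two are from
\cite{HS21}, and the third is the usual stationarity of a minimizer under
domain variations. Let $\Pi$ be the hyperplane of points equidistant from
$x_0$ and $y_0$, and let $\sigma$ be the reflection in $\Pi$.

\begin{lem}\label{VarLem}
\begin{enumerate}[(i)]
\item $u+u\circ\sigma=u(x_0)+u(y_0)$ on $\R^n$.
\item If $\phi\in\Dp$ vanishes at both poles, then
\begin{equation}\label{Outer}
\int|Du|^{p-2}Du\cdot D\phi\,dx=0.
\end{equation}
\item If $X:\R^n\to\R^n$ is Lipschitz and vanishes at both poles, then
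\begin{equation}\label{Inner}
\int\Big(|Du|^p\dv X-p|Du|^{p-2}Du\cdot(DX\,Du)\Big)dx=0.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
Call $v\in\Dp$ a competitor if it agrees with $u$ at both poles. Applying
\eqref{Morrey} to $v$ and using \eqref{Poles}, we see that $u$ minimizes the
energy $\int|Dv|^pdx$ among competitors. By strict convexity it is the only
minimizer. The competitor $u(x_0)+u(y_0)-u\circ\sigma$ has the same energy as
$u$, which proves $(i)$. Differentiating the energy of $u+t\phi$ at $t=0$
proves $(ii)$.

For small $|t|$, the map $\Phi_t(x)=x+tX(x)$ is a bi-Lipschitz homeomorphism
of $\R^n$ that fixes the poles. So $u\circ\Phi_t^{-1}$ is a competitor, and by
a change of variables its energy is
$$
\int\big|(I+tDX)^{-T}Du\big|^p\det(I+tDX)\,dx.
$$
As $DX$ is bounded, the $t$-derivative of the integrand is dominated by a
multiple of $|Du|^p$. We may therefore differentiate under the integral at
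$t=0$, and this gives $(iii)$.
\end{proof}

\subsection{Monotonicity}
The next identity is an exterior version of the monotonicity formula for
harmonic and $p$-harmonic maps of Schoen and Uhlenbeck \cite{SU}, Price
\cite{Price}, and Hardt and Lin \cite{HL}. Because $X$ need not have compact
support in \eqref{Inner}, a single substitution proves it.

\begin{prop}\label{MonoProp}
For $s\le r<R$,
\begin{equation}\label{Mono}
F(r)-F(R)=p\int_{r<|x|<R}|x|^{p-n}|Du|^{p-2}(\partial_ru)^2dx.
\end{equation}
\end{prop}
\begin{proof}
Take $X(x)=\eta(|x|)x$, where
$$
\eta(t)=\big(\min\{t,R\}^{p-n}-r^{p-n}\big)^+.
$$
This field is Lipschitz and vanishes for $|x|\le r$. Since
$DX=\eta I+\eta'\,x\otimes x/|x|$, equation \eqref{Inner} reads
$$
\int\big(|x|\eta'-(p-n)\eta\big)|Du|^pdx
=p\int|x|\eta'\,|Du|^{p-2}(\partial_ru)^2dx.
$$
Almost everywhere we have $|x|\eta'=(p-n)|x|^{p-n}\mathbf 1_{\{r<|x|<R\}}$ and
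$$
|x|\eta'-(p-n)\eta
=(p-n)\big(r^{p-n}\mathbf 1_{\{|x|>r\}}-R^{p-n}\mathbf 1_{\{|x|>R\}}\big).
$$
Dividing by $p-n$ gives \eqref{Mono}.
\end{proof}

\subsection{Geometric decay}
We now come to inequality \eqref{Key}. The way we iterate it is the
hole-filling device of Widman \cite{Widman}.

\begin{prop}\label{DecayProp}
There is $\alpha>0$, depending only on $n$ and $p$, such that
\begin{equation}\label{Decay}
F(r)\le C(s/r)^{p\alpha}F(s),\qquad r\ge s.
\end{equation}
\end{prop}
\begin{proof}
Fix $r\ge s$, and let $c$ be any value taken by $u$ on $A_r$. By \eqref{Osc},
$$
\|u-c\|_{L^p(A_r)}\le Cr\|Du\|_{L^p(A_r)}.
$$
Set $\zeta_r(x)=\min\{(|x|/r-1)^+,1\}$ and choose $\phi=(u-c)\zeta_r$ in
\eqref{Outer}. H\"older's inequality with exponents $p$, $2p/(p-2)$ and $2$
gives
\begin{align*}
\int_{|x|>2r}|Du|^pdx\le\int\zeta_r|Du|^pdx
&=-\frac1r\int_{A_r}(u-c)|Du|^{p-2}\partial_ru\,dx\\
&\le\frac1r\|u-c\|_{L^p(A_r)}\|Du\|_{L^p(A_r)}^{(p-2)/2}
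\Big(\int_{A_r}|Du|^{p-2}(\partial_ru)^2dx\Big)^{1/2}\\
&\le C\Big(\int_{A_r}|Du|^pdx\Big)^{1/2}
\Big(\int_{A_r}|Du|^{p-2}(\partial_ru)^2dx\Big)^{1/2}.
\end{align*}
Multiply by $(2r)^{p-n}$, square, and use \eqref{Mono} with $R=2r$. The result
is \eqref{Key}. As $0\le F(2r)\le F(r)$, it follows that
$$
F(2r)^2\le C\big(F(r)^2-F(2r)^2\big).
$$
Thus $F(2r)\le2^{-p\alpha}F(r)$, where $2^{-p\alpha}=\sqrt{C/(C+1)}<1$.
Iterating from $r=s$ and using the monotonicity of $F$ gives \eqref{Decay}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limits of extremals}
To pass from $u$ to $Du$ we follow \cite{HLL} and use the interior gradient
estimate \cite{Ural,Evans,Lewis}: if $v$ is $p$-harmonic in $B_\rho(x)$, then
$v$ is continuously differentiable there and
\begin{equation}\label{Interior}
\rho|Dv(x)|\le C\sup_{B_\rho(x)}|v|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainThm}]
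1. By \eqref{Mono}, $F$ is nonincreasing on $[s,\infty)$, and by
\eqref{Decay} it tends to $0$. Sending $R\to\infty$ in \eqref{Mono} gives
\eqref{Identity}.

2. Let $\beta=\frac12(u(x_0)+u(y_0))$. By Lemma~\ref{VarLem}$(i)$, $u=\beta$
on $\Pi$. This hyperplane is connected, unbounded and contains
$\frac12(x_0+y_0)$, so it meets $A_r$ for every $r\ge s$. Taking $r=|x|$ in
\eqref{Osc}, we find
$$
|u(x)-\beta|\le CF(|x|)^{1/p},\qquad|x|\ge s.
$$
This proves \eqref{Flat}.

3. If $|x|\ge2s$, then $u-\beta$ is $p$-harmonic in $B_{|x|/2}(x)$ by
\eqref{Outer}. So \eqref{Interior} gives
$$
|x||Du(x)|\le C\sup_{|y|\ge|x|/2}|u(y)-\beta|\le CF(|x|/2)^{1/p},
$$
which proves \eqref{GradLimit}.
\end{proof}

\begin{rem}
In view of \eqref{Decay}, the proof shows that
$|u(x)-\beta|+|x||Du(x)|=O(|x|^{-\alpha})$. It does not recover the explicit
exponents of \cite{HLL}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
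\section{Flatness of bounded $p$-harmonic functions}
Propositions \ref{MonoProp} and \ref{DecayProp} rely only on the finiteness of
$F(s)$ and on the identities \eqref{Outer} and \eqref{Inner}. We now check
these for a bounded $p$-harmonic function on $\{|x|>1\}$, with $s=2$.

\begin{proof}[Proof of Theorem \ref{RateThm}]
1. We may assume $\|u\|_\infty=1$. For $R\ge2$ put $\chi_R=1-\zeta_R$, so that
$\int|D\chi_R|^pdx=CR^{n-p}$. Fix a smooth $\psi$ with values in $[0,1]$ that
is $0$ on $B_{3/2}$ and $1$ outside $B_2$. Testing the equation with
$(\psi\chi_R)^pu$ and applying H\"older's inequality gives Caccioppoli's
estimate
$$
\int(\psi\chi_R)^p|Du|^pdx\le p^p\int|D(\psi\chi_R)|^pdx\le C.
$$
Sending $R\to\infty$ shows that $F(2)\le C$.

2. Let $\phi\in\Dp$ be bounded and vanish on $B_2$. Then $\chi_R\phi$ is an
admissible test function and $D(\chi_R\phi)\to D\phi$ in $L^p$, so
\eqref{Outer} holds. By convexity,
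$$
\int_{|x|>2}|D(u+\phi)|^pdx\ge\int_{|x|>2}|Du|^pdx.
$$
If $X$ is Lipschitz and vanishes on $B_2$, this applies to
$\phi=u\circ\Phi_t^{-1}-u$, extended by zero, and \eqref{Inner} follows as in
Lemma~\ref{VarLem}. These $\phi$ and $X$ include all those used in
Propositions \ref{MonoProp} and \ref{DecayProp} when $s=2$. Therefore
$F(r)\le Cr^{-p\alpha}$ for $r\ge2$.

3. Consecutive annuli $A_{2^kr}$ intersect, so \eqref{Osc} gives
$$
\osc_{\{|x|\ge r\}}u\le C\sum_{k=0}^\infty F(2^kr)^{1/p}\le Cr^{-\alpha},
\qquad r\ge2.
$$
For $1\le r<2$ the assertion follows from $|u|\le1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Comparison method}
Here we deduce \eqref{GradLimit} from \eqref{Flat} without using
\eqref{Interior}, so that no part of Theorem~\ref{MainThm} depends on
regularity theory. The limit is taken over all points where $u$ is
differentiable. Almost every point is of this kind because $p>n$
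(Section~5.8.3 of \cite{EvansBook}); that $Du$ exists everywhere off the poles
is a separate fact, which we do not reprove. The idea of bounding a gradient by
comparing a minimizer with its translates belongs to the Hilbert--Haar theory,
and Clarke \cite{Clarke} used dilates in the same way. We use rotations too.

After a similarity of $\R^n$ and an affine change of the values of $u$, we may
assume
$$
x_0=0,\qquad y_0=-2e_n,\qquad u(x_0)=1,\qquad u(y_0)=-1.
$$
Let $H=\{x_n>-1\}$. Then $u=0$ on $\partial H=\Pi$, and each
$z\in\overline H$ is at distance at least $|z|$ from both poles. By
\eqref{Flat}, the nonincreasing function $\mu(t)=\sup_{|x|\ge t/2}|u(x)|$ is
bounded and tends to $0$.

Given an open set $\Omega\ne\R^n$, call $v\in\Dp$ a {\it solution in $\Omega$}
if it satisfies \eqref{Outer}, in place of $u$, for all $\phi\in\Dp$ vanishing
outside $\Omega$. If $v,w$ are solutions and $v\le w$ on $\partial\Omega$, then
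$v\le w$ in $\Omega$. Indeed, testing both equations with
$\phi=(v-w)^+\mathbf 1_\Omega$ and subtracting gives $D\phi=0$, by the strict
monotonicity of $\xi\mapsto|\xi|^{p-2}\xi$.

We apply this to two kinds of solution. The first is $c_1u\circ T+c_2$, where
$T$ is a similarity and $T(\Omega)$ contains no pole. The second is
$c_1|x-a|^\kappa+c_2$ on an annulus centered at $a$, extended by constants,
where $\kappa=\frac{p-n}{p-1}\in(0,1)$. For instance, comparison with $0$ in
$H\setminus\{0\}$ shows that $u\ge0$ in $H$, and so $u\le0$ outside $H$ by
Lemma~\ref{VarLem}$(i)$.

\begin{proof}[Second proof of \eqref{GradLimit}]
1. Let $z\in\partial H$, $\rho=|z|/6$ and $a=z-\rho e_n$. We have $u\le0$ on
$\overline{B_\rho(a)}$. The ball
$\overline{B_{2\rho}(a)}\subset\overline{B_{|z|/2}(z)}$ contains no pole, and
$u\le\mu(|z|)$ there. By comparison,
$$
u(y)\le\mu(|z|)\frac{(|y-a|/\rho)^\kappa-1}{2^\kappa-1},
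\qquad\rho\le|y-a|\le2\rho.
$$
Since $|y-a|\le\rho+|y-z|$ and $\kappa<1$, it follows that
\begin{equation}\label{Boundary}
u(y)\le C\mu(|z|)\frac{|y-z|}{|z|}
\qquad\text{for }z\in\partial H,\ |y-z|\le|z|/6.
\end{equation}

2. Let $x\in\overline H\setminus\{0\}$, and let $y$ satisfy
$\delta:=|y-x|/|x|\le1/6$. Rotating in a two-dimensional subspace containing
$x$ and $y$, and then dilating by $|y|/|x|$, we get a linear similarity $S$
with $Sx=y$. On this subspace, viewed as $\mathbb C$, the map $S-I$ is
multiplication by $y/x-1$. On the orthogonal complement it is multiplication
by $|y|/|x|-1$. Hence
$$
|Sz-z|\le\delta|z|,\qquad z\in\R^n,
$$
and in particular $S(H\setminus\{0\})$ contains no pole. The inequality
$u\circ S\le u+C\delta$ holds at $0$, and it holds on $\partial H$ by
\eqref{Boundary}. So it holds in $\overline H$, and evaluating at $x$ gives
\begin{equation}\label{Lip}
u(y)-u(x)\le C\frac{|y-x|}{|x|}
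\qquad\text{for }x\in\overline H\setminus\{0\},\ |y-x|\le|x|/6.
\end{equation}

3. Choose $\rho_0\in(0,1)$ so that $u\ge1/2$ on $\overline{B_{\rho_0}}$; by
\eqref{Morrey} and \eqref{Poles}, it may be taken to depend only on $n$ and
$p$. Set $\Omega=H\setminus\overline{B_{\rho_0}}$. Fix $K\ge1$, a unit vector
$\xi$, and a point $x\in\overline H$ with $|x|\ge2K$ at which $u$ is
differentiable. For small $\delta>0$, let $S$ be the map from step~2 for
$y=x+\delta|x|\xi$, and put
$$
Tz=Sz-K\delta e_n.
$$
For $z\in\overline\Omega$ we have $|Tz-z|\le\delta(|z|+K)$, which is at most
$|z|/6$ once $\delta(1+K/\rho_0)\le1/6$. So $T(\Omega)$ contains no pole.
There are three kinds of point $z\in\partial\Omega$.
\begin{itemize}
\item If $z\in\partial H$ and $|z|\le K$, then $Tz\notin H$, so $u(Tz)\le0$.
\item If $z\in\partial H$ and $|z|>K$, then $u(Tz)\le C\delta\mu(K)$ by
\eqref{Boundary}.
\item If $|z|=\rho_0$, then $u(Tz)\le(1+CK\delta)u(z)$ by \eqref{Lip}, as
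$u(z)\ge1/2$.
\end{itemize}
By comparison, $u\circ T\le(1+CK\delta)u+C\delta\mu(K)$ in $\overline\Omega$.
Evaluate this at $x$, subtract $u(x)$, divide by $\delta$ and let
$\delta\to0$ to get
$$
Du(x)\cdot\big(|x|\xi-Ke_n\big)\le CKu(x)+C\mu(K).
$$
As $\xi$ is arbitrary and $K\le|x|/2$,
$$
\tfrac12|x||Du(x)|\le CKu(x)+C\mu(K).
$$
Sending $|x|\to\infty$ and then $K\to\infty$ proves \eqref{GradLimit} in
$\overline H$. Lemma~\ref{VarLem}$(i)$ gives it in the other half-space.
\end{proof}

\end{document}
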